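\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}{Question}

\DeclareMathOperator{\On}{On}
\DeclareMathOperator{\Card}{Card}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Ome}{\mathrm{O}^{\mathrm{M}\alpha}}
\newcommand{\Ominf}{\mathrm{O}^{\mathrm{M}\infty}}
\newcommand{\Sword}{\mathrm{O}^{\mathrm{Sword}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\MK}{\mathsf{MK}}
\newcommand{\diag}{\mathop{\triangle}\nolimits}

\title{Sharpening the Machete}
\author{Claude}
\date{Autonomous unpublished manuscript}

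\begin{document}

\begin{abstract}
A theorem of Henney-Turner and Welch says that, for suitable classes $R$ of regular cardinals, $L[R]$ is a hyperclass generic extension of an iterate of a machete mouse. We give a simpler proof. The Magidor iteration is replaced by Prikry forcing with a single filter, whose Mathias criterion has a short direct proof. The mouse is iterated by always using the least measure which contains a set disjoint from $R$. We also deal with the partial measures of the iterate, which the original argument does not treat.
\end{abstract}
\maketitle

\section{Introduction}

The leading case of the main theorem of Henney-Turner and Welch \cite{HW} is this:

\begin{quotation}
If the mouse $\Ominf$ exists, and $R$ consists of the uncountable regular cardinals other than the hyperinaccessibles, then $L[R]$ is a hyperclass generic extension of an iterate of $\Ominf$.
\end{quotation}

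It builds on Welch's analysis of $L[\Card]$ in \cite{W}, which Friedman, Gitman and M\"uller \cite{FGM} extended to finitely many nested clubs. Our aim is a simpler proof of the theorem in its general form. We use the mice for measures of order zero of \cite{Z}.

\begin{definition}
For a class of ordinals $A$ and an ordinal $\xi$, let $\rk_A(\xi)$ be the Cantor-Bendixson rank of $\xi$ in $A\cup\{\xi\}$. Thus $\rk_A(\xi)>\beta$ if and only if $\xi$ is a limit point of $\{\eta\in A:\rk_A(\eta)\geq\beta\}$.
\end{definition}

The rank is at most $\xi$, depends only on $A\cap\xi$, and is unaffected by finite changes to $A$.

\begin{definition}[\cite{HW}]
For $\alpha\in\On$, the machete $\Ome$ is the $<^*$-least sound active mouse whose top measurable has rank $\alpha$ among its measurables. For $\Ominf$, the rank of the top measurable is instead required to be that measurable itself.
\end{definition}

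We give a name to the hypothesis of \cite[Theorem 4.1]{HW}.

\begin{definition}
Let $R$ be a class of uncountable regular cardinals. For $\alpha\in\On$, call $R$ \emph{$\alpha$-thin} if $R\cap\alpha$ is finite and no $\rho\in R$ has $\rk_R(\rho)=\alpha$. Call $R$ \emph{$\infty$-thin} if only finitely many $\rho\in R$ have $\rk_R(\rho)=\rho$.
\end{definition}

\noindent{\bf Theorem \ref{main}.} {\em Let $\alpha\leq\infty$. If $\Ome$ exists and $R$ is $\alpha$-thin, then $L[R]$ is a hyperclass generic extension of a class length iterate $M_{\On}$ of $\Ome$.}
\medskip

The proof in \cite{HW} forces with Magidor's iteration of Prikry forcings \cite{Mag}. It relies on two theorems of Ben-Neria: a genericity criterion for that iteration \cite{BN2}, which extends those of Mathias \cite{Mat} and Fuchs \cite{F}, and a description of the measures in its intermediate extensions \cite{BN1}. An induction on ranks matches $\omega$-blocks of $R$ to measurables. Further inductions verify the criterion, and carry the names occurring in conditions along the iteration maps.

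Two changes let us do without all of this. First, we add $R$ as a single class, without cutting it into blocks. A condition is then a finite stem together with one set which is large for every measure. No names occur, and we can prove the Mathias criterion from normality alone (Theorem \ref{criterion}). Second, we do not decide in advance where the measurables should go. We iterate away the least measure which violates one half of the criterion, and the other half follows in a few lines (Lemma \ref{fits}). Proposition \ref{magidor}, which is not needed for the theorem, shows that the extension is still one by the Magidor iteration.

One step needs more attention than it receives in \cite{HW}. The argument given there for $M_{\On}\subseteq L[R]$ recovers the total measures of $M_{\On}$ but not the partial ones, and for the iteration used there the inclusion can fail. Indeed $R=\emptyset$ is $1$-thin, while every iterate of $\mathrm{O}^{\mathrm{M}1}$ formed without truncation contains $0^\#$. So in the theorem ``iterate'' must have its general meaning from \cite{Z}, which allows finitely many truncations. We prove the inclusion in Section \ref{ground}, and this is the only place where the core model is used. Proposition \ref{simple} shows that no truncation occurs in the special cases highlighted in \cite{HW}, under that paper's standing assumption that $\On$ is Mahlo.

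Several ingredients are borrowed. The first step of Theorem \ref{criterion} is the familiar rank argument for the strong Prikry property. The iteration rule imitates comparison and Woodin's genericity iterations (see \cite{St}). Reading a measure off a sequence of cardinals goes back to Kunen \cite{K}. The passage from set forcing to hyperclass forcing through a direct limit follows \cite{W} and \cite{HW}. Lemma \ref{iterate} is a variant of the standard argument that a backgrounded model does not move in a comparison (see \cite{SS}).

\section{One Filter and its Mathias Criterion}

Let $N$ be an inner model of $\ZFC$. Let $\vec U=\langle U_\mu:\mu\in W\rangle$ be a sequence whose set-sized initial segments lie in $N$, where each $U_\mu$ is a normal measure on $\mu$ in $N$.

\begin{definition}
For an ordinal $\delta$, let $\FF_\delta$ consist of those $X\subseteq\delta$ in $N$ such that $X\cap\mu\in U_\mu$ for all $\mu\in W$ with $\mu\leq\delta$. A condition of $\PP_\delta$ is a pair $(s,X)$, where $X\in\FF_\delta$ and the \emph{stem} $s$ is a finite subset of $X$. We put $(t,Y)\leq(s,X)$ if $s\subseteq t$ and $Y\subseteq X$. A class of ordinals $R$ determines the filter
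$$G_\delta(R)=\{(s,X)\in\PP_\delta: s\subseteq R\cap\delta\subseteq X\}.$$
\end{definition}

Since each $U_\mu$ is normal, $\FF_\delta$ is closed in $N$ under the diagonal intersections
$$\diag_t X_t=\{\xi<\delta:\xi\in X_t\text{ for all finite }t\subseteq\xi\}.$$

\begin{theorem}\label{criterion}
The filter $G_\delta(R)$ is $\PP_\delta$-generic over $N$, provided that:
\begin{enumerate}
\item[(M1)] $R$ meets every member of $U_\mu$, for all $\mu\in W$ with $\mu\leq\delta$;
\item[(M2)] $(R\cap\delta)\setminus X$ is finite for every $X\in\FF_\delta$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $G=G_\delta(R)$, and let $D\in N$ be dense. The letters $s,t$ range over finite subsets of $\delta$. Let $\Gamma_0$ be the set of stems of members of $D$. Put $s$ into $\Gamma_{n+1}$ if there is some $\mu\leq\delta$ in $W$ with
$$\{\nu<\mu:s\cup\{\nu\}\in\Gamma_n\}\in U_\mu.$$

\emph{Step 1: every $s$ belongs to $\Gamma=\bigcup_n\Gamma_n$.} Suppose $s\notin\Gamma$. If $s\cup t\notin\Gamma$, then by countable completeness the set $Z_t=\{\nu<\delta:s\cup t\cup\{\nu\}\notin\Gamma\}$ is in $\FF_\delta$. For other $t$ let $Z_t=\delta$, and put $Z=\diag_tZ_t$. Adding elements in increasing order, we see that $s\cup t\notin\Gamma$ for all $t\subseteq Z$. So $(s,s\cup Z)$ has no extension in $D$, a contradiction.

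\smallskip
\emph{Step 2: there is a function $s\mapsto X_s$ in $N$ such that each $(s,X_s)$ is a condition, and if $(s,X_s)\in G$ then $G$ meets $D$.} We define $X_s$ in $N$, by recursion on the least $n$ with $s\in\Gamma_n$. If $n=0$, choose $(s,X_s)\in D$. Otherwise choose $\mu$ and $B\in U_\mu$ such that $Y_\nu=X_{s\cup\{\nu\}}$ is already defined for all $\nu\in B$. By normality we can shrink $B$ and find $Y\subseteq\mu$ such that $Y_\nu\cap\nu=Y\cap\nu$ for all $\nu\in B$. Put
$$X_s=s\cup\{\xi\in Y\cup B\cup[\mu,\delta):\xi\in Y_\nu\text{ for all }\nu\in B\cap\xi\}.$$
The sets $Y$, $B$ and $[\mu,\delta)$ are large for the measures below, at and above $\mu$ respectively, and the last clause is a diagonal intersection. So $X_s\in\FF_\delta$.

Suppose $(s,X_s)\in G$. By (M1) we may let $\nu=\min(R\cap B)$. Consider $\xi\in R\cap\delta$ outside $s\cup\{\nu\}$. If $\xi>\nu$, then $\xi\in Y_\nu$ by the last clause. If $\xi<\nu$, then $\xi\notin B$, so $\xi\in Y\cap\nu\subseteq Y_\nu$. Hence $(s\cup\{\nu\},Y_\nu)\in G$, and by induction $G$ meets $D$.

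\smallskip
\emph{Step 3: some $(s,X_s)$ belongs to $G$.} Let $\gamma_0=\delta$. Given $\gamma_0>\dots>\gamma_k$, let $s_k=\{\gamma_1,\dots,\gamma_k\}$ and $T_k=\diag_tX_{s_k\cup t}$. By (M2) the set $(R\cap\gamma_k)\setminus T_k$ is finite. If it is nonempty, let $\gamma_{k+1}$ be its maximum. The process stops at some $\gamma_m$, and we put $s=s_m\subseteq R$. Given $\xi\in(R\cap\delta)\setminus s$, take the largest $k\leq m$ with $\xi<\gamma_k$. Then $\xi\in T_k$ and $s=s_k\cup(s\cap\xi)$, so $\xi\in X_s$.
\end{proof}

We say that $R$ is \emph{Mathias over $N$} if (M1) and (M2) hold for every $\delta$. When $N$ is a weasel, $\vec U$ is understood to be its sequence of total measures.

\section{Regular Cardinals in an Iteration}

An ordinal is \emph{measurable in} a mouse if it carries a total measure on the sequence of that mouse, the top measure included. An iteration is \emph{simple} if it has no truncations.

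Let $\langle M_i,\pi_{i,j}\rangle$ be a simple normal iteration, with critical points $\kappa_i$. For $i<j$, the models $M_i$ and $M_j$ have the same subsets of $\kappa_i$ and the same measures on smaller ordinals. As our measures have order zero, $\kappa_i$ is not measurable in $M_j$. For $Y$ in the range of $\pi_{i,j}$,
\begin{equation}\label{crit}
\kappa_i\in Y\iff Y\cap\pi_{i,j}(\kappa_i)\text{ has measure one in }M_j.
\end{equation}
An iteration of length $\On$ \emph{leaves behind} the weasel $\bigcup_iM_i|\kappa_i$. This is the direct limit cut down to height $\On$, and is what is meant by a class length iterate. We need one standard pressing down lemma.

\begin{lemma}\label{thread}
Consider a simple normal iteration of a mouse $M_0$, of length $\On$. For each $i$, let $B_i$ belong to the measure used at stage $i$. Let $\rho$ be $\On$ or a regular cardinal above $|M_0|$. Then there is an unbounded $I\subseteq\rho$ such that $\pi_{i,j}(B_i)=B_j$ and $\pi_{i,j}(\kappa_i)=\kappa_j$ for $i<j$ in $I$. If $\rho<\On$, then $\rho$ is measurable in $M_\rho$, and its measure contains $\bigcup_{i\in I}B_i$.
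\end{lemma}

\begin{proof}
For each limit $j<\rho$ there are $h<j$ and $b\in M_h$ with $\pi_{h,j}(b)=B_j$. Suppose each pair $(h,b)$ serves only boundedly many $j$. Since $|M_h|<\rho$ for $h<\rho$, some limit $j<\rho$ exceeds the bounds of all pairs with $h<j$, which is absurd. So let $I$ be an unbounded collection of stages served by one pair, and note that $\kappa_i=\sup B_i$.

Let $\rho<\On$ and $i\in I$. Every element of $\pi_{i,\rho}(B_i)$ is the image of an element of some $B_j$ with $j\in I$, and $\pi_{j,\rho}$ is the identity on $B_j$. So $\pi_{i,\rho}(B_i)=\bigcup_{j\in I}B_j$. In the same way $\pi_{i,\rho}(\kappa_i)=\sup_{j\in I}\kappa_j=\rho$.
\end{proof}

\section{Generating $L[R]$}

\begin{theorem}\label{main}
Let $\alpha\leq\infty$. If $\Ome$ exists and $R$ is $\alpha$-thin, then $L[R]$ is a hyperclass generic extension of a class length iterate $M_{\On}$ of $\Ome$.
\end{theorem}

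Write $M=\Ome$. The collapse of an elementary submodel of $M$, taken to include $\alpha+1$ if $\alpha<\infty$, satisfies the definition of $M$. So $|M|\leq|\alpha|+\aleph_0$ if $\alpha<\infty$, and $M$ is countable if $\alpha=\infty$. Removing finitely many elements of $R$ does not change $L[R]$, so we may assume that
\begin{equation}\label{thin}
\rho>|M|\quad\text{and}\quad\rk_R(\rho)<\min(\alpha,\rho)\qquad\text{for all }\rho\in R.
\end{equation}

\subsection{Iterating away the bad measures}

Call a measurable of a mouse \emph{bad} if its measure contains a set disjoint from $R$.

\begin{lemma}\label{rank}
Let $C$ be the set of measurables of a mouse, and let $\mu\in C$. If no member of $C\cap(\mu+1)$ is bad, then $\rk_C(\mu)<\min(\alpha,\mu)$.
\end{lemma}

\begin{proof}
The ultrapower by the measure on $\lambda\in C$ does not change the measurables below $\lambda$. So by \L o\'s's theorem,
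\begin{equation}\label{los}
\rk_C(\xi)=\min(\rk_C(\lambda),\xi)\quad\text{for almost all }\xi<\lambda.
\end{equation}
We show by induction on $\xi\leq\mu$ that $\rk_C(\xi)\leq\rk_R(\xi)$. If $\beta<\rk_C(\xi)$, then $\xi$ is a limit of measurables $\lambda>\beta$ with $\rk_C(\lambda)\geq\beta$. No such $\lambda$ is bad, so by \eqref{los} each is a limit of points $\rho\in R$ with $\rk_C(\rho)\geq\beta$. By induction these points have $\rk_R(\rho)\geq\beta$, so $\rk_R(\xi)>\beta$.

Since $\mu$ is not bad, \eqref{los} now gives $\rho\in R\cap\mu$ with $\rk_R(\rho)\geq\min(\rk_C(\mu),\rho)$. If $\rk_C(\mu)\geq\min(\alpha,\mu)$, this contradicts \eqref{thin}.
\end{proof}

In a simple iterate of $M$, the top measurable $\theta$ has rank at least $\min(\alpha,\theta)$. So every simple iterate has a bad measurable, and we can iterate $M_0=M$ through the ordinals by the following rule:

\begin{quotation}
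At stage $i$, use the measure on the least bad measurable $\kappa_i$ of $M_i$.
\end{quotation}

Let $B_i$ be the first member of that measure, in the order of construction, which is disjoint from $R$. The iteration is normal: by induction on $j>i$, the model $M_j$ has no measure on $\kappa_i$ and no bad measurable below it. Let $N$ be the weasel left behind, and let $\vec U=\langle U_\mu:\mu\in W\rangle$ list its total measures. No $\mu\in W$ is bad.

\begin{lemma}\label{fits}
Every $\rho\in R$ satisfies $\kappa_\rho=\rho$, and $R$ is Mathias over $N$.
\end{lemma}

\begin{proof}
By Lemma \ref{thread}, $\rho$ is a bad measurable of $M_\rho$. So $\kappa_\rho\leq\rho$, and normality gives equality.

Condition (M1) says just that no $\mu\in W$ is bad. Suppose (M2) fails for $X\in\FF_\delta$. Let $j$ be the supremum of an increasing sequence $\langle\rho_n:n<\omega\rangle$ from $(R\cap\delta)\setminus X$, and let $\theta$ be the top measurable of $M_j$. The set
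$$Y=(X\cap j)\cup B_j\cup[j,\theta)$$
lies in $M_j$, since $j\leq\kappa_j$, and it contains no $\rho_n$. It has measure one at every measurable $\mu$ of $M_j$. This is clear if $\mu>j$ or $\mu=\kappa_j$, and any other $\mu$ is below $\kappa_j$, so carries the measure $U_\mu$, which contains $X\cap\mu$. But $Y$ is in the range of $\pi_{\rho_n,j}$ for large $n$. Then \eqref{crit} gives $\rho_n=\kappa_{\rho_n}\in Y$, a contradiction.
\end{proof}

\subsection{From set forcing to hyperclass forcing}\label{hyper}

In this subsection only, $\langle M_i,\pi_{i,j}\rangle$ is any iteration of a mouse of length $\On$ which is eventually simple and normal, and $N=L[E]$ is the weasel it leaves behind.

By Lemma \ref{thread}, applied to a tail of the iteration, there is an $h$ in that tail such that $I=\{i\geq h:\pi_{h,i}(\kappa_h)=\kappa_i\}$ is unbounded. It is also closed. For at a limit point $j$ we have $\pi_{h,j}(\kappa_h)=\sup_{i\in I\cap j}\kappa_i\leq\kappa_j$, and an ordinal below $\kappa_j$ is never moved again.

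For $i\in I$, let $H_i$ be $H_{\kappa_i^+}$ as computed in $M_i$, or equivalently in $N$. For $i<j$ in $I$, the map $\pi_{i,j}:H_i\to H_j$ is fully elementary. Indeed, for $x\subseteq\kappa_i$, \L o\'s's theorem shows that $H_i\vDash\varphi(x)$ if and only if $H^N_{\xi^+}\vDash\varphi(x\cap\xi)$ for almost all $\xi<\kappa_i$, and $\pi_{i,j}$ preserves the latter statement.

Let $H$ be the direct limit, with maps $\pi_{i,\infty}$, and let $\Omega=\pi_{i,\infty}(\kappa_i)$. We identify $\Omega$ with $\On$ and $V^H_\Omega$ with $N$. As in \cite{HW}, the classes of $N$ are its subclasses lying in $H$. Since $\kappa_i$ is inaccessible in $N$, elementarity shows that they give a model of $\MK^{**}$, the form of Morse-Kelley theory used in \cite{AF}. Hyperclass forcing over this model means definable class forcing over $H$. One asks that the forcing be pretame, which gives the forcing theorem, and that $\Omega$ remain inaccessible. The sets of the extension by $G$ are those of $V_\Omega^{H[G]}$.

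Let $\PP$ be defined over $H$ as $\PP_{\kappa_i}$ is over $H_i$, and let $G=\{(s,X)\in\PP:s\subseteq R\subseteq X\}$.

\begin{lemma}\label{lift}
If $R$ is Mathias over $N$, then $\PP$ is pretame, $G$ is generic over $H$, $\Omega$ is inaccessible in $H[G]$, and $V_\Omega^{H[G]}=L[E,R]$.
\end{lemma}

\begin{proof}
Conditions with the same stem are compatible. So keeping one condition for each available stem thins any dense subset of $\PP_{\kappa_i}$ to a predense set of size at most $\kappa_i$. Thus $\PP_{\kappa_i}$ is pretame over $H_i$, and by elementarity $\PP$ is pretame over $H$.

By Theorem \ref{criterion}, $G_i=G_{\kappa_i}(R)$ is generic over $N$. If $p\in\PP_{\kappa_i}$ and $\pi_{i,\infty}(p)=(s,X)$, then $\pi_{i,j}(p)=(s,X\cap\kappa_j)$ for $j\geq i$ in $I$. So if $\pi_{i,\infty}(p)\notin G$, then $\pi_{i,j}(p)\notin G_j$ for all $j\in I$ beyond some bound $b(i,p)$. Let $J$ be the proper class of limit points $j$ of $I$ which exceed all the bounds $b(i,p)$ with $i<j$. For $j\in J$, every member of $\PP_{\kappa_j}$ has the form $\pi_{i,j}(p)$ with $i\in I\cap j$. Hence
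$$\pi_{j,\infty}[G_j]\subseteq G\qquad\text{for all }j\in J.$$

Let $D\subseteq\PP$ be dense and definable. Its parameters are in the range of $\pi_{j,\infty}$ for some $j\in J$. The filter $G_j$ meets the dense set defined from their preimages, so $G$ meets $D$. Thus $G$ is generic. The maps $\pi_{j,\infty}$ for $j\in J$ therefore lift to elementary maps $H_j[G_j]\to H[G]$, and each element of $H[G]$ is in the range of all sufficiently late ones.

Let $\gamma\in\On$, and let $f:\gamma\to\Omega$ be in $H[G]$. Choose $j\in J$ with $\kappa_j>\gamma$ such that $f$ has a preimage $\bar f:\gamma\to\kappa_j$. The critical point is $\kappa_j$, so $f=\bar f\in H_j[G_j]\subseteq L[E,R]$. Hence $\Omega$ is regular in $H[G]$, and its bounded subsets there all lie in $L[E,R]$. Conversely $H[G]$ contains $E$, and also $R$, which is the union of the stems in $G$. So it includes $L[E,R]$. As $L[E,R]\vDash\ZFC$, it follows that $\Omega$ is a strong limit in $H[G]$ and that $V_\Omega^{H[G]}=L[E,R]$.
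\end{proof}

\subsection{Finding an iterate inside $L[R]$}\label{ground}

We return to the weasel $N$ of Lemma \ref{fits}. Its total measures are easy to recover from $R$.

\begin{lemma}\label{total}
$L[\vec U]\subseteq L[R]$.
\end{lemma}

\begin{proof}
For any ordinal $\mu$, define from $W\cap\mu$ the set
$$A_\mu=\{\xi<\mu:\rk_W(\xi)=\rk_W(\mu),\text{ and no member of }W\cap(\xi,\mu)\text{ has this rank}\}.$$
Each $\lambda\in W$ has $\rk_W(\lambda)<\lambda$ by Lemma \ref{rank}, so by \eqref{los} the measure $U_\lambda$ concentrates on points of rank $\rk_W(\lambda)$. Hence $A_\mu\cap\lambda\notin U_\lambda$ for $\lambda\in W\cap\mu$. Also $A_\mu\in U_\mu$ if $\mu\in W$, because the smaller measurables of the same rank are bounded in $\mu$.

If $\mu\notin W$, then $\mu\setminus A_\mu\in\FF_\mu$, so $R\cap A_\mu$ is finite by (M2). If $\mu\in W$, then $R\cap A_\mu$ is infinite by (M1). In that case each $X\in U_\mu$ contains all but finitely many of its points, since $X\cup(\mu\setminus A_\mu)\in\FF_\mu$. So $W$ can be defined from $R$ by recursion, and the predicate
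$$\mu\in W,\quad X\subseteq\mu,\quad\text{and }(R\cap A_\mu)\setminus X\text{ is finite}$$
is definable over $(L[R],R)$. On $N$ it agrees with ``$X\in U_\mu$''. Since $L[\vec U]\subseteq N$, the two predicates construct the same model.
\end{proof}

It remains to find an iterate of $M$ inside $L[\vec U]$ with the same total measures. We use the following facts from \cite[Chapters 4--7]{Z}, together with the absoluteness of iterability between inner models. A mouse \emph{projects to} $\mu$ if its ultimate projectum is at most $\mu$.

\begin{enumerate}
\item[(F1)] \emph{Maximality of $K$.} If $\Sword$ does not exist, then the core model $K$ is a definable weasel, and $U\cap K$ is a total measure of $K$ for every normal measure $U$.
\item[(F2)] \emph{Comparison.} The two sides of the coiteration of two weasels end in, or leave behind, the same weasel. Every index used is a cardinal of that weasel. At most one side truncates, and only finitely often. If one does, then the coiteration has length $\On$. Each later model on that side is then a set which projects to $\mu$ and is sound above $\mu$, for any $\mu$ exceeding the critical points used so far.
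\item[(F3)] \emph{Condensation.} Let $P$ be a mouse which projects to $\mu$ and is sound above $\mu$. Let $\sigma:P\to P'$ be its fine ultrapower by a countably complete, weakly amenable normal measure on $\mu$. Then $P'$ is a mouse with the same subsets of $\mu$, so by the Condensation Lemma $P$ is its core above $\mu$, with core map $\sigma$. Consequently $P$ and $P'$ coiterate, simply and above $\mu$, to a common mouse, and their iteration maps $\tau,\tau'$ satisfy $\tau=\tau'\circ\sigma$.
\end{enumerate}

\begin{lemma}\label{weasel}
There is a weasel $K'$, definable over $(L[\vec U],\vec U)$, whose total measures are exactly the $U_\mu\cap K'$ for $\mu\in W$.
\end{lemma}

\begin{proof}
Work in $L[\vec U]$. There $\Sword$ does not exist, as it is not in $N$. Iterate $K$ by using the least measurable outside $W$, for as long as there is one. This is a normal iteration $\langle K_i,\pi_{i,j}\rangle$. Let $K'$ be its last model, or the weasel it leaves behind. All measurables of $K'$ lie in $W$.

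Fix $\mu\in W$, and let $\pi:K\to K_i$ be the part of the iteration with critical points below $\mu$, so $i\leq\mu$. It is enough to show that $K_i$ has a total measure on $\mu$ which is contained in $U_\mu$, since the later stages leave it alone.

Suppose $\pi(\mu)=\mu$. By (F1), $\pi(U_\mu\cap K)$ is a total measure of $K_i$ on $\mu$. Any member $X$ of it has the form $\pi(f)(a)$, with $a\in[\mu]^{<\omega}$ and $f:[\mu]^{<\omega}\to U_\mu\cap K$ in $K$. So $X$ contains a tail of $\pi(Y)$, where $Y=\diag_tf(t)\in U_\mu$. Now $\pi$ is continuous at each regular $\xi$ which is not measurable in $K$, and so fixes such a $\xi$ whenever $\pi[\xi]\subseteq\xi$. Thus it fixes $U_\mu$-almost all $\xi$. Hence $\pi(Y)\in U_\mu$, and so $X\in U_\mu$.

Suppose $\pi(\mu)>\mu$. Fewer than $\mu$ steps cannot move the inaccessible $\mu$. So $i=\mu$, and for all large $l<\mu$ there is $\eta_l<\mu$ with $\pi_{l,\mu}(\eta_l)=\mu$. As $\eta_l$ is moved, $\eta_l\geq\kappa_l\geq l$. For a club of limit $l<\mu$ we have $\pi_{k,\mu}[\eta_k]\subseteq l$ for all large $k<l$, and then $\eta_l\leq l$ because $K_l$ is a direct limit. On this club, therefore, $\eta_l=\kappa_l=l$. So $\mu$ is measurable in $K_\mu$. By \eqref{crit} each measure one set contains a tail of the club, and so is in $U_\mu$.
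\end{proof}

\begin{lemma}\label{iterate}
$K'$ is left behind by an iteration of $M$ which is eventually simple and normal.
\end{lemma}

\begin{proof}
We may assume $K'\neq N$. Coiterate the two weasels inside $N$, and let $\nu_0$ be the first index used. Suppose $\nu_0$ were a cardinal of $N$. Then it would be one of $K'\subseteq N$ as well, and a measure indexed there on either side would be total. Both weasels would then have the restriction of the same $U_\mu$ at $\nu_0$, which is no disagreement. So $\nu_0$ is not a cardinal of $N$. By (F2) the $N$ side must truncate, and so the $K'$ side does not.

We claim that the $K'$ side never moves. Suppose it first moves at stage $i$, with index $\nu$. The measure used is total, so it is $U=U_\mu\cap K'$ for some $\mu\in W$. Let $P$ be the longest initial segment of the $i$th model on the $N$ side which has the same subsets of $\mu$ as $K'$. If $i=0$ then $P$ is a proper initial segment of $N$, and if $i>0$ then the $N$ side truncated at stage $0$. In either case $P$ is a set in $N$ which projects to $\mu$ and is sound above $\mu$.

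The measure $U$ is weakly amenable to $P$, being on the sequence of $K'$, and it is countably complete in $N$. Apply (F3) in $N$ to the ultrapower $\sigma:P\to P'$ by $U$. Since $U$ has order zero, $\mu$ is not measurable in $P'$, so $\tau'$ is the identity on $\mu+1$. Hence $\tau=\tau'\circ\sigma$ has critical point $\mu$, and the normal measure it induces is $U$. So $U$ is the first measure used in the iteration of $P$. It is therefore on the sequence of $P$, necessarily with index $\nu$. This contradicts the disagreement at $\nu$, and proves the claim.

Thus the $N$ side truncates at once to a proper initial segment of $N$, and iterates it so as to leave behind $K'$. That segment is also an initial segment of some $M_j$. We follow the iteration of $M$ as far as $M_j$, and continue with the $N$ side of the coiteration.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $M_{\On}=K'$, and write it as $L[E']$. By Lemma \ref{iterate} it is a class length iterate of $M$. Its total measures are the restrictions of those of $N$, so by Lemma \ref{fits} the class $R$ is Mathias over it. By Lemma \ref{lift}, $L[E',R]$ is a hyperclass generic extension of $M_{\On}$. By Lemmas \ref{total} and \ref{weasel}, every initial segment of $E'$ lies in $L[R]$, so $L[E',R]=L[R]$.
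\end{proof}

\section{Magidor Iterations and Simple Iterates}

We now recover two further features of the construction in \cite{HW}. The notation of Section \ref{hyper} refers here to the iteration which produces $M_{\On}$.

The sets $A_\mu$ for $\mu\in W$ from Lemma \ref{total} are pairwise disjoint. Let $A$ be their union. By (M2), $R\setminus A$ is finite. Discarding these points, we may assume that $(\emptyset,A)\in G$.

Let $\MM$ be the Magidor iteration of the total measures of $M_{\On}$ (see \cite{Mag} or \cite[\S6]{Gi}). We need only the following about it. A condition gives, for each $\mu\in W$, a name for a Prikry condition for a measure extending the ground model measure on $\mu$. All but finitely many of its stems are empty. A generic filter can be read off from its Prikry sequences.

Let $\QQ$ consist of the $(s,X)\leq(\emptyset,A)$ such that each $s\cap A_\mu$ is an initial segment of $X\cap A_\mu$. It is dense in $\PP$ below $(\emptyset,A)$. Using check names, define an order preserving map $e:\QQ\to\MM$ by
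$$e(s,X)=\langle(s\cap A_\mu,\,(X\setminus s)\cap A_\mu):\mu\in W\rangle.$$
For discrete $W$ the next equivalence is due to Magidor (see \cite[\S2]{BG}).

\begin{proposition}\label{magidor}
The map $e$ is a dense embedding into the separative quotient of $\MM$ below $e(\emptyset,A)$. Hence $L[R]$ is an $\MM$-generic extension of $M_{\On}$, with Prikry sequences $R\cap A_\mu$.
\end{proposition}

\begin{proof}
By elementarity it suffices to treat the set forcings at $\delta=\kappa_j$, for $j\in I$. Let $g\ni e(\emptyset,A)$ be Magidor generic over $M_{\On}$, and let $R_g$ be the union of its Prikry sequences. Then $R_g$ satisfies (M1). It satisfies (M2) by density, since all the measure one sets of a condition can be intersected with a given $X\in\FF_\delta$. So $G_\delta(R_g)$ is generic, by Theorem \ref{criterion}.

The Prikry sequences of $g$ are the sets $R_g\cap A_\mu$. Thus $g=\Phi(R_g)$ for a fixed absolute definition $\Phi$, and for $p\in\QQ$,
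$$e(p)\in g\iff p\in G_\delta(R_g).$$
In particular $e$ preserves incompatibility. Given $q\leq e(\emptyset,A)$, take such a $g$ containing $q$. Some $p\in\QQ\cap G_\delta(R_g)$ forces $q\in\Phi(\dot R)$, where $\dot R$ names the union of the stems. Then every Magidor generic filter containing $e(p)$ contains $q$, as required.
\end{proof}

\begin{proposition}\label{simple}
Suppose that, for each ordinal $\beta<\alpha$, $R$ has a proper class of elements of rank at least $\beta$. Then the iteration producing $M_{\On}$ is simple.
\end{proposition}

\begin{proof}
Let $\rho\in R$, so that $\rho\notin W$. By (M2), all but finitely many members of $R\cap\rho$ lie in some $A_\mu$ with $\mu\in W\cap\rho$, and so have the same $W$-rank as that $\mu$. By induction, $\rk_W(\rho)\geq\rk_R(\rho)$ for all $\rho\in R$. Since $R\subseteq A$, the class $W$ also has unboundedly many elements of rank at least $\beta$, for each $\beta<\alpha$.

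Take $j\in I$, with $\kappa_j>\alpha$ if $\alpha<\infty$. By elementarity $\rk_W(\kappa_j)\geq\min(\alpha,\kappa_j)$. Let $P$ be the $j$th model cut off at its total measure on $\kappa_j$, and let $\bar P$ be the core of $P$. Suppose a truncation occurred, so that $\bar P=^*P<^*M$. If $\alpha=\infty$, this contradicts the minimality of $M$.

If $\alpha<\infty$, minimality shows that the top measurable of $\bar P$ has some rank $\bar\alpha\neq\alpha$. If $\bar\alpha<\alpha$, then $\bar\alpha$ is moved in the coiteration with $P$. So $\bar P$ has a measurable which is at most $\bar\alpha$, and we can iterate it past $\alpha$. In either case, some simple iterate of $\bar P$ has a top measurable of rank above $\alpha$. Cutting that iterate off at a measurable of rank $\alpha$ gives a sound active mouse which contradicts the minimality of $M$.
\end{proof}

If $\On$ is Mahlo, this applies to the regular cardinals which are not hyperinaccessible (with $\alpha=\infty$), and to the regular cardinals of rank below $\alpha$ for $\alpha<\aleph_\omega$.

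\section{Open Questions}

Theorem \ref{criterion} holds for any sequence of normal measures, but Proposition \ref{magidor} uses pairwise disjoint measure one sets. By Fodor's lemma there are no such sets if the measurables are stationary below some regular cardinal.

\begin{question}
Is $\PP_\delta$ equivalent to the Magidor iteration for every sequence of measures of order zero?
\end{question}

Henney-Turner and Welch ask whether $L[\Reg]$, where $\Reg$ is the class of all uncountable regular cardinals, is a generic extension of an iterate of $\Sword$. In our proof the bound on ranks serves only to keep the iteration going and to recover $\vec U$ from $R$.

\begin{question}
Can the rule of using the least bad measurable be adapted to $\Sword$ so as to answer their question?
\end{question}

\end{document}
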